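\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A Vertex Ordering Characterization\\ of Bounded Twin-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cograph chain is a sequence of vertex orderings in which any two consecutive orderings disagree exactly on the edges of a cograph. We prove that a graph class has bounded twin-width if and only if adjacency in its graphs can be read, by a fixed Boolean rule, from a cograph chain of bounded length. The same method partitions the edges of a graph of bounded twin-width into boundedly many graphs of bounded clique-width. With symmetric difference in place of partition, this decomposition extends to all classes of bounded merge-width.
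\end{abstract}

\section{Introduction}

Many graph classes are best understood through an ordering of the vertices. Threshold graphs are ordered by degree \cite{ch}, and unit interval graphs have umbrella orderings \cite{lo}. Rong, Cao, and Wang \cite{rcw} characterized paired threshold graphs, which include both classes, by broom orderings. We ask how far descriptions by well-behaved orderings can reach.

These three classes have bounded \emph{twin-width}, a parameter of Bonnet et al.~\cite{tww1}. Indeed, when the vertices are sorted by weight, three monotone staircases separate the zeros of the adjacency matrix from its ones, and the grid theorem of \cite{tww1} applies. Twin-width is also bounded on classes of bounded clique-width, proper minor-closed classes, and proper hereditary classes of permutation graphs. The graphs of twin-width zero are the \emph{cographs}, the graphs with no induced $P_4$. We give one ordering characterization for this whole range of classes.

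We say that orderings $<_1,\dots,<_k$ of $V(G)$ \emph{describe} $G$ with the \emph{rule} $\varphi:\{0,1\}^k\to\{0,1\}$ if, for all distinct vertices $x$ and $y$,
\[
 xy\in E(G)\quad\text{if and only if}\quad \varphi\big([x<_1y],\dots,[x<_ky]\big)=1 .
\]
Such descriptions come from the Boolean dimension of posets \cite{np}. Their existence says nothing about twin-width: two orderings describe any permutation graph, and permutation graphs have unbounded twin-width. The orderings must be related to each other. We call the sequence a \emph{cograph chain} if, for each $i<k$, the pairs on which $<_i$ and $<_{i+1}$ disagree form a cograph. Equivalently, consecutive orderings differ by a \emph{separable} permutation, one that avoids $2413$ and $3142$ \cite{bbl}. This is a condition on four vertices at a time.

\begin{theorem}\label{thm:main}
A graph class $\mathcal C$ has bounded twin-width if and only if there are an integer $k$ and a rule $\varphi$ such that every graph in $\mathcal C$ is described, with the rule $\varphi$, by a cograph chain of $k$ orderings.
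\end{theorem}

The closest earlier results are the following two. Bonnet, Ne\v set\v ril, Ossona de Mendez, Siebertz, and Thomass\'e \cite{bnost} proved that the classes of bounded twin-width are the first-order transductions of proper permutation classes. A transduction may copy and color elements and quantify over them, whereas the rule in Theorem~\ref{thm:main} sees only the two vertices in question. Bonnet, Bourneuf, Geniet, and Thomass\'e \cite{bbgt} factored every permutation avoiding a fixed pattern into boundedly many separable permutations. This is the case of permutation graphs in Theorem~\ref{thm:main}, and we use it in the last step of the proof.

Once $x$ and $y$ are named so that $x<_1y$, the cographs of the chain determine all the other comparisons. Hence every graph of bounded twin-width is a Boolean combination, in the sense of \cite{absz}, of boundedly many graphs of twin-width zero. If we allow pieces of bounded clique-width, the Boolean combination can be a disjoint union. This is an analogue, for dense graphs, of partitioning a planar graph into three forests.

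\begin{theorem}\label{thm:partition}
The edges of a graph of twin-width at most $d$, where $d\ge2$, can be partitioned into $2^{O(d\log d)}$ graphs of clique-width at most $8(d+2)$.
\end{theorem}

Dreier and Toru\'nczyk \cite{dt} introduced the radius-$r$ merge-width $\mathrm{mw}_r$. For each $r$, it is bounded on all classes of bounded twin-width and on all classes of bounded expansion.

\begin{theorem}\label{thm:merge}
A graph $G$ with $\mathrm{mw}_{13}(G)\le d$ is the symmetric difference of $2^{O(d^7)}$ graphs of clique-width at most $8d$.
\end{theorem}

The three proofs share one induction. We record the graph by boxes on a tree of vertex sets, as in the tree models of \cite{bnost} and their signed version \cite{bdsz}. Each vertex is moved to its deepest box. The remaining boxes then fall into strictly simpler instances, which we color and superimpose by substitution. Bounded recursions through substitution were used for coloring problems in \cite{bp,bt}. Our constructions start from a sequence witnessing the width, so they do not give a recognition algorithm.

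\section{Preliminaries}

Graphs are finite and simple, and trees are rooted. In a tree $T$, we write $a\preceq b$ if $a$ is an ancestor of $b$, possibly $b$ itself. The \emph{level} $\ell(a)$ is the distance from the root, $a^t$ is the ancestor of $a$ at level $t$, and $T_a$ is the subtree of all descendants of $a$.

A \emph{partition sequence} of $V=V(G)$ is a sequence $\mathcal P_0,\dots,\mathcal P_m$ of partitions, each refining the previous one, from $\{V\}$ to the partition into singletons. It defines a tree $U$ whose nodes at level $t$ are the parts of $\mathcal P_t$. The leaves of $U$ are the vertices. Two disjoint sets are \emph{homogeneous} if all or none of the pairs between them are edges. The graph has \emph{twin-width} at most $d$ if it has a partition sequence in which each step splits one part in two, and each part is homogeneous with all but at most $d$ other parts of its partition.

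A \emph{box} is an ordered pair of nodes of $U$ at the same level. The boxes form a tree, with parents taken coordinatewise. The boxes $(a,a)$ form its \emph{diagonal} subtree. For a set $F$ of boxes and nodes $a,b\in U$, let
\[
 \Phi_F(a,b)=\big|\{(p,q)\in F\mid p\preceq a,\ q\preceq b\}\big| .
\]
We view $\Phi_F$ as a matrix. Its \emph{rows} and \emph{columns} are two disjoint copies of $U$, which together form a forest $\widehat U$.

Let $\overline F$ be the tree consisting of the root box and all ancestors of boxes in $F$. The \emph{degree} of $F$ is the largest number of boxes of $\overline F$ that have the same first coordinate, or the same second coordinate. The \emph{row load} of $F$ is
\[
 \max_{a,t}\ \big|\{q^t\mid (p,q)\in F,\ p\preceq a,\ \ell(p)\ge t\}\big| .
\]
The \emph{column load} is defined symmetrically, and the \emph{load} is their sum. The load is at most twice the degree, and it is zero only for $F=\emptyset$. None of these numbers increases when we pass to a subset of $F$.

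\begin{proposition}\label{prop:boxes}
If $G$ has twin-width at most $d$, then we can choose $U$ with at most two children per node, and $F$ of degree at most $d+2$, so that the restriction of $\Phi_F$ to the leaves is the adjacency matrix of $G$.
\end{proposition}
\begin{proof}
Take a witnessing sequence. Call a box $(p,q)$ full if $p\neq q$ and all pairs between $p$ and $q$ are edges. Let $F$ consist of the full boxes whose parents are not full. Each ordered pair of adjacent vertices lies below exactly one of them, and other pairs lie below none. The coordinates of a proper ancestor of a box in $F$ are equal or not homogeneous. So if $(p,q)\in\overline F$ and $p$ is given, there are at most $d+1$ choices for the parent of $q$. As only one part is split at a time, there are at most $d+2$ choices for $q$. The other coordinate is symmetric.
\end{proof}

Given $F$, a \emph{host tree} $W$ is either $\overline F$ or the diagonal. A \emph{fork} is an ordered pair $e=(u,v)$ of distinct siblings in $W$, and $\ell(e)$ is their level. Incomparable nodes $z,z'\in W$ determine a unique fork $e(z,z')=(u,v)$ with $u\preceq z$ and $v\preceq z'$.

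For a fork $e=(u,v)$, let $F_e$ be the set of boxes $(p,q)\in F$ such that $W_u$ has a node with first coordinate $p$, and $W_v$ has a node with second coordinate $q$. All such nodes are called the \emph{ends} of $(p,q)$ at $e$. Finally, let $\beta(z,z')$ be the number of common ancestors of $z$ and $z'$ that belong to $F$.

\begin{lemma}\label{lem:fork}
\begin{enumerate}[(1)]
\item For nodes $z=(a,b)$ and $z'=(a',b')$ of $W$,
\[
 \Phi_F(a,b')=\beta(z,z')+\Phi_{F_{e(z,z')}}(a,b'),
\]
where the last term is omitted if $z$ and $z'$ are comparable.
\item If $W=\overline F$, then every $F_e$ has smaller load than $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(p,q)$ be a box at level $t$ counted by $\Phi_F(a,b')$. Then $z^t$ has first coordinate $p$, and $z'^t$ has second coordinate $q$. If $z^t=z'^t$, the box is this common ancestor. Otherwise it belongs to $F_{e(z,z')}$. Conversely, every box counted on the right is counted on the left, and the two terms on the right count boxes at different levels.

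(2) Let $e=((a_1,b_1),(a_2,b_2))$. Since a fork exists, $F\ne\emptyset$, and we may assume $F_e\ne\emptyset$. By symmetry, assume $b_1\ne b_2$. We show that the row load drops.

Choose $a$ and $t$ attaining the row load of $F_e$. All boxes of $F_e$ descend from $(a_1,b_2)$, so we may take $t\ge\ell(e)$. Let $(p,q)$ be a deepest box of $F_e$ with $p\preceq a$. It has an end $(p,b)$ with $b_1\preceq b$, and this end is an ancestor of some $(p',q')\in F$. Every node counted for $F_e$, $a$, $t$ is also counted for $F$, $p'$, $t$, and all these nodes descend from $b_2$. The latter count also includes $q'^t$, which descends from $b_1$.
\end{proof}

To apply the lemma to all rows and columns, define $\sigma:\widehat U\to\overline F$ as follows. For a row $a$, let $\sigma(a)$ be a deepest box $(p,q)\in F$ with $p\preceq a$, or the root if there is none. Ties are broken by a fixed ordering of $F$. Columns are treated symmetrically. Then
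\begin{equation}\label{eq:pointer}
 \Phi_F(a,b)=\Phi_F(p,q')\qquad\text{whenever }\sigma(a)=(p,q)\text{ and }\sigma(b)=(p',q').
\end{equation}

\section{Characterization}

In this section, every node of $U$ has at most two children, and $F$ has degree at most $\Delta$, where $\Delta\ge2$. Thus every node of a host tree has at most four children.

For a fork $e=(u,v)$ with parent $w_e$, let $Z_e$ be the smallest subtree of $W$ that contains $w_e$, $u$, $v$, and the ends at $e$ of all boxes in $F_e$. Its root is $w_e$.

\begin{lemma}\label{lem:color}
The forks can be colored with $L=2\Delta^2+18$ colors so that forks of the same color have disjoint trees $Z_e$.
\end{lemma}
\begin{proof}
Fix $z\in W$ at level $t$. It is one of $w_e,u,v$ for at most $18$ forks. Suppose that $z\in Z_e$ is a proper descendant of $u$. Then some $(p,q)\in F_e$ has an end below $z$. So $p^t$ is the first coordinate of $z$, we have $(p^t,q^t)\in\overline F$, and $W_v$ has a node $z'$ with second coordinate $q^t$. There are at most $\Delta$ choices for $q^t$, and then at most $\Delta$ for $z'$. These determine $e=e(z,z')$. Descendants of $v$ are symmetric, so $z$ lies in at most $L$ trees $Z_e$.

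Now color the forks greedily by increasing level. An earlier tree that meets $Z_e$ contains $w_e$, so a color is always available.
\end{proof}

The following property keeps all our orderings close to a single one. The \emph{$t$-classes} of a forest are the subtrees rooted at level $t$, together with the single nodes of smaller level.

\begin{definition}
An ordering of a set of nodes of a forest is \emph{$K$-tame} if, for every $t$, it can be cut into intervals so that each interval meets at most $K$ of the $t$-classes, and each $t$-class meets at most $K$ intervals.
\end{definition}

An ordering is \emph{depth-first} if the descendants of each node form an interval. Such an ordering is $1$-tame. A map $\rho$ from a set of nodes of one forest into another forest is \emph{$D$-bounded} if, for every $t$, the image of each $t$-class meets at most $D$ of the $t$-classes, and so does the preimage of each subtree rooted at level $t$. A \emph{pullback} of an ordering along $\rho$ sorts the nodes by their images, and sorts each fiber by a depth-first ordering, which may depend on the fiber.

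\begin{lemma}\label{lem:pull}
A pullback of a $K$-tame ordering along a $D$-bounded map is $DK(2K+1)$-tame.
\end{lemma}
\begin{proof}
Fix $t$ and take the intervals given by tameness. Cut them further so that each node of level less than $t$ is an interval by itself. Each interval is cut into at most $2K+1$ pieces, so each $t$-class meets at most $K(2K+1)$ pieces. The preimage of a node of level less than $t$ is a fiber, which we cut into its intersections with the $t$-classes. The preimage of any other piece is an interval meeting at most $DK$ classes. Each class meets at most $DK(2K+1)$ of the resulting intervals.
\end{proof}

We say that orderings of $\widehat U$ \emph{describe} $F$ with the rule $\varphi$ if $\varphi$, applied to the comparisons of a row $a$ with a column $b$, tells whether $\Phi_F(a,b)>0$.

\begin{lemma}\label{lem:glue}
Suppose that each $F_e$ is described by $N$ orderings that are $K$-tame, with a common rule $\varphi$. Then $W$ has $N'$ orderings that are $K'$-tame, and there is a rule $\varphi'$ that tells, from the comparisons of any distinct nodes $(a,b)$ and $(a',b')$, whether $\Phi_F(a,b')>0$. Here $N'$, $K'$, and $\varphi'$ depend only on $N$, $K$, $\varphi$, and $\Delta$.
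\end{lemma}
\begin{proof}
Color the forks by Lemma~\ref{lem:color}.

\emph{Reading the color.} We use a device similar to the color detection in \cite{fmm}. For $w\in W$, divide $W_w$ into five possibly empty blocks: $\{w\}$ and the subtrees of the children. Choosing an order of the blocks at every node gives a depth-first ordering. Distinct nodes $z,z'$ lie in distinct blocks $i,j$ of their lowest common ancestor $w$. The triple $(w,i,j)$ determines whether $\beta(z,z')>0$, whether $z$ and $z'$ are incomparable, and if so the color of $e(z,z')$. Regard this information as a label with $2(L+1)$ possible values.

Take the $120$ depth-first orderings that use one order of the blocks at all nodes. Their comparisons reveal $(i,j)$. For each pair $(i,j)$ and each value $h$, add an ordering in which block $i$ precedes block $j$ at $w$ exactly when the label of $(w,i,j)$ is $h$. These orderings reveal the label.

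\emph{One fork.} Let $e=(u,v)$. For $z\in W_u\cup W_v$, let $z^*$ be its deepest ancestor in $Z_e$. If $z\in W_u$, let $\rho_e(z)$ be the first coordinate of $z^*$, as a row. If $z\in W_v$, let it be the second coordinate of $z^*$, as a column. Since all ends at $e$ lie in $Z_e$,
\begin{equation}\label{eq:rho}
 \Phi_{F_e}(a,b')=\Phi_{F_e}(\rho_e(z),\rho_e(z'))\quad\text{for }z=(a,b)\in W_u,\ z'=(a',b')\in W_v .
\end{equation}
The map $\rho_e$ is $\Delta$-bounded. Indeed, for $t<\ell(e)$ its image meets two $t$-classes. For $t\ge\ell(e)$, a subtree $W_z$ at level $t$ is mapped into one subtree at level $t$ if $z\in Z_e$, and to one node otherwise. Preimages are controlled because at most $\Delta$ nodes of $W$ share a given coordinate.

Fix $i\le N$, and pull back the $i$th ordering for $F_e$ along $\rho_e$. Put the rest of $W_{w_e}$ in front, in depth-first order. This gives an ordering $<_e$ of $W_{w_e}$, which is $K_1$-tame for $K_1=\Delta K(2K+1)$. Call $W_z$ a \emph{hanging subtree} of $e$ if $z\notin Z_e$ and the parent of $z$ is in $Z_e$. Each hanging subtree is an interval of $<_e$, because it lies in one fiber or in the front part.

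\emph{One color.} Keep $i$ fixed, and fix a color $c$. Call a node \emph{free} if it lies in no $Z_e\setminus\{w_e\}$ with $e$ of color $c$. We order $W_z$ recursively for every free $z$. If $z=w_e$ for a fork $e$ of color $c$, take $<_e$ and reorder each hanging subtree recursively. Otherwise, list $z$ and then the subtrees of its children, each ordered recursively. The trees $Z_e$ of color $c$ are disjoint, so all recursive calls are at free nodes. Starting from the root, we reach every free node, including every $w_e$ of color $c$. The resulting ordering $<_{c,i}$ of $W$ agrees with $<_e$ between $W_u$ and $W_v$, for every fork $e=(u,v)$ of color $c$.

We show by induction along the recursion that these orderings are $K_1(2K_1+1)$-tame. Fix $t$. If $\ell(z)\ge t$, then $W_z$ lies in one class, and one interval suffices. Suppose that $\ell(z)<t$. In the second case of the recursion, use $\{z\}$ and the intervals obtained for the children.

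In the first case, start with the intervals of $<_e$. A hanging subtree rooted at level at least $t$ lies in one class, so reordering it does not change the sequence of classes along the ordering. Every other hanging subtree is a union of classes, so an interval meets at most $K_1$ of them. Cutting at their boundaries divides each interval into at most $2K_1+1$ pieces. Use these pieces outside those subtrees, and the inductive intervals inside them. Each class is covered entirely by one of these systems of intervals, so the bound is preserved.

Finally, take the depth-first orderings above and all the $<_{c,i}$. The rule $\varphi'$ reads the label. It accepts if $\beta(z,z')>0$, or if the fork exists, has color $c$, and $\varphi$ accepts the comparisons in $<_{c,1},\dots,<_{c,N}$. It is correct by Lemma~\ref{lem:fork}(1) and \eqref{eq:rho}.
\end{proof}

\begin{lemma}\label{lem:induct}
For all $\Delta$ and $s$ there are $N$, $K$, and $\varphi$ such that every $F$ of degree at most $\Delta$ and load at most $s$ is described, with the rule $\varphi$, by $N$ orderings that are $K$-tame.
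\end{lemma}
\begin{proof}
For $s=0$, the constant rule works. For $s>0$, take $W=\overline F$. By Lemma~\ref{lem:fork}(2) and induction, Lemma~\ref{lem:glue} applies.

The map $\sigma$ is $(\Delta+1)$-bounded. Indeed, let $a$ be a row at level $t$. A descendant of $a$ is mapped either below one of the at most $\Delta$ nodes of $W$ with first coordinate $a$, or to $\sigma(a)$. Columns are symmetric. The preimage of $W_{(a,b)}$ lies in the subtrees of the row $a$ and the column $b$.

Pull back the orderings of Lemma~\ref{lem:glue} along $\sigma$. By \eqref{eq:pointer}, they handle every row and column with distinct images. Add three pullbacks of a depth-first ordering of $W$. In the first, rows precede columns in every fiber. In the second, columns precede rows. In the third, rows precede columns in the fiber of $(p,q)$ exactly when $\Phi_F(p,q)>0$. The first two detect whether the images are equal, and the third gives the answer in that case. All these orderings are tame by Lemma~\ref{lem:pull}.
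\end{proof}

Let $\pi_M$ be the permutation pattern formed by the points $(i,j)\in\{1,\dots,M\}^2$, ordered lexicographically by $(i,j)$ in one ordering and by $(j,i)$ in the other.

\begin{lemma}\label{lem:grid}
Let $<_0$ be a depth-first ordering of $U$, and let $<$ be a $K$-tame one. On the leaves, the pair $(<_0,<)$ avoids $\pi_{4K+1}$.
\end{lemma}
\begin{proof}
Suppose that it contains $\pi_M$, where $M=4K+1$. Let $X_i$ be the set of points with first index $i$, and $Y_j$ the set of points with second index $j$. Take the largest $t$ such that a part of $\mathcal P_t$ contains some $X_i$. Then $t<m$. Parts are intervals of $<_0$, so each part of $\mathcal P_{t+1}$ meets at most two of $X_1,\dots,X_M$. Hence each part of $\mathcal P_t$ meets at most four.

Cut $<$ into intervals for this $t$. At most $K$ of them cover $X_i$, so one contains three points of $X_i$. This interval contains a whole set $Y_j$, which meets all of $X_1,\dots,X_M$. It therefore meets at least $M/4>K$ parts of $\mathcal P_t$, a contradiction.
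\end{proof}

We need two published results.

\begin{theorem}[\cite{bbgt}]\label{thm:factor}
For every pattern $\pi$ there is an integer $h$ such that every permutation avoiding $\pi$ is a product of at most $h$ separable permutations.
\end{theorem}

\begin{theorem}[\cite{tww4}]\label{thm:growth}
A hereditary class of ordered graphs has bounded twin-width if and only if it has $2^{O(n)}$ members on $n$ vertices, up to isomorphism.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have twin-width at most $d$. Take $U$ and $F$ from Proposition~\ref{prop:boxes}, set $\Delta=d+2$, and let $W$ be the diagonal, identified with $U$. Each $F_e$ has load at most $2\Delta$. By Lemmas~\ref{lem:induct} and~\ref{lem:glue}, $G$ is described by the restrictions of $K$-tame orderings $<_1,\dots,<_N$ of $U$, where $N$, $K$, and the rule depend only on $d$.

Fix a depth-first ordering $<_0$. By Lemma~\ref{lem:grid} and Theorem~\ref{thm:factor}, we can pass from $<_0$ to each $<_i$ on $V$ in $h$ separable steps, with $h$ depending only on $d$. (The identity is separable, so we may use exactly $h$ steps.) The reversal of a cograph chain is a cograph chain. Going from $<_0$ to each $<_i$ and back gives one chain of $2hN+1$ orderings, in which the $<_i$ occupy fixed positions. The rule ignores the other positions.

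Conversely, fix $k$ and $\varphi$. Consider all graphs described with $\varphi$ by a cograph chain of $k$ orderings, each ordered by the first ordering of such a chain. This class of ordered graphs is hereditary. A member on $n$ vertices is determined by $k-1$ separable permutations, and there are $2^{O(n)}$ separable permutations of length $n$. By Theorem~\ref{thm:growth}, the class has bounded twin-width. Forgetting the order does not increase twin-width.
\end{proof}

\section{Decomposition}

We now allow an arbitrary partition sequence. The degree may be unbounded, so we color individual boxes within the forks.

An \emph{item} of $F$ and $W$ is a pair $(\gamma,e)$ with $\gamma\in F_e$. Its \emph{ends} are those of $\gamma$ at $e$, its \emph{level} is $\ell(\gamma)$, and its \emph{span} is the integer interval $[\ell(e),\ell(\gamma)]$. Two items \emph{conflict} if their forks differ, their spans intersect, and an end of one is comparable with an end of the other. We call $F$ \emph{$L$-colorable} if, for every subset of $F$ and each of its two host trees, the conflict graph on the items has chromatic number at most $L$.

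A matrix has \emph{width} at most $k$ if there is a binary tree, whose leaves are its rows and columns, with the following property. The set $S$ of leaves below any node splits into at most $k$ classes, each containing only rows or only columns, such that members of a class have the same entries against everything outside $S$. For a graph, we define width in the same way, with the vertices as leaves and no distinction between rows and columns. This is the module-width, and a graph of width at most $k$ has clique-width at most $2k$ \cite{rao}.

\begin{lemma}\label{lem:sum}
Let $F$ be $L$-colorable and have load at most $s$, where $s\ge1$.
\begin{enumerate}[(1)]
\item $\Phi_F$ is a sum of at most $(L+1)^{s-1}$ nonnegative integer matrices of width at most $2s$.
\item If $\Phi_F$ is symmetric, then on pairs of distinct vertices it is a sum of at most $(L+1)^s$ symmetric nonnegative integer functions. For each of them, the pairs with odd value form a graph of width at most $2s$.
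\end{enumerate}
\end{lemma}
\begin{proof}
Fix a host tree $W$ and a proper coloring of its items with $L$ colors. Let $F_{e,c}$ consist of the boxes $\gamma$ for which $(\gamma,e)$ has color $c$.

\emph{Words.} Fix $c$. We assign a word $\omega(z)$ to each $z\in W$. Consider the items of color $c$ that have an end among the ancestors of $z$. Those with different forks have disjoint spans. List their forks by increasing level. For each listed fork $e=(u,v)$, take a deepest of these items, say $((p,q),e)$. Write the letter $(e,p)$, with $p$ a row, if $u\preceq z$. Write $(e,q)$, with $q$ a column, if $v\preceq z$.

Define a function $M$ on ordered pairs of letters by
\[
 M\big((e,p),(e,q)\big)=\Phi_{F_{e,c}}(p,q)\qquad\text{for a row $p$ and a column $q$},
\]
and let it be zero on all other pairs. Extend it to a function $M^*$ on pairs of words by evaluating it on the first differing letters. The value is zero if one word is a prefix of the other. We claim that, for $z=(a,b)$ and $z'=(a',b')$,
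\begin{equation}\label{eq:words}
 M^*(\omega(z),\omega(z'))=\Phi_{F_{e(z,z'),c}}(a,b'),
\end{equation}
where the right side is zero for comparable nodes.

Suppose that $e=e(z,z')$ exists and is listed for both nodes. Since spans are disjoint, the letters before $e$ come exactly from the items of level less than $\ell(e)$. Their relevant ends are common ancestors of $z$ and $z'$. So the words first differ at letters $(e,p)$ and $(e,q)$. We chose deepest items, so $\Phi_{F_{e,c}}(p,q)=\Phi_{F_{e,c}}(a,b')$, as required. In every other case the right side of \eqref{eq:words} is zero. So is the left side, since a nonzero value requires a fork $(u,v)$ listed for both nodes, with $u\preceq z$ and $v\preceq z'$.

(1) Take $W=\overline F$ and use induction on $s$. By \eqref{eq:pointer}, Lemma~\ref{lem:fork}(1), and \eqref{eq:words}, $\Phi_F(a,b)$ is the sum of $\beta(\sigma(a),\sigma(b))$ and one term $M^*(\omega(\sigma(a)),\omega(\sigma(b)))$ for each color. The first matrix has width at most two: attach each row and column to its image in $W$, and make the tree binary. This settles $s=1$, where all $F_e$ are empty.

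For $s>1$, Lemma~\ref{lem:fork}(2) and induction write each $\Phi_{F_{e,c}}$ as a sum of $(L+1)^{s-2}$ matrices of width at most $2s-2$. Taking the $i$th summand for every fork gives $M=\sum_iM_i$, and hence $M^*=\sum_iM_i^*$. There are at most $1+L(L+1)^{s-2}\le(L+1)^{s-1}$ summands in all. It remains to bound the width of the matrix defined by $M_i^*$.

Give each $a\in\widehat U$ the word $\omega(\sigma(a))$. Let $X_\alpha$ be the set of rows and columns whose words start with $\alpha$. We build a binary tree on each nonempty $X_\alpha$, starting from the longest prefixes. For each fork $e$, join the trees of the sets $X_{\alpha(e,p)}$ along the tree witnessing the width of the $i$th summand of $\Phi_{F_{e,c}}$, omitting unused leaves. Then join the results, and the elements whose word is exactly $\alpha$, arbitrarily.

Let $S$ be a leaf set formed at the prefix $\alpha$. Against elements outside $X_\alpha$, all rows of $S$ have the same entries, and so do all its columns. If $S$ is formed in the last, arbitrary stage, its entries against $X_\alpha\setminus S$ are zero, so two classes suffice. Otherwise, the letters following $\alpha$ in $S$ belong to one fork and fall into at most $2s-2$ classes. A row whose letter is a row, or a column whose letter is a column, takes the class of that letter. The remaining rows and columns have zero entries against $X_\alpha\setminus S$, and form two more classes. Thus the width is at most $2s$.

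(2) Let $W$ be the diagonal, and give each vertex $x$ the words of $(x,x)$. Fix a depth-first ordering $<_0$, and call a fork $(u,v)$ \emph{forward} if $u<_0v$. For vertices $x<_0y$, the fork is forward. By Lemma~\ref{lem:fork}(1), \eqref{eq:words}, and part (1) applied to each $F_{e,c}$, the value $\Phi_F(x,y)$ is the sum of $\beta$ and $L(L+1)^{s-1}$ terms $M_i^*$.

Set $M_i$ to zero on the other forks, and add its transpose. This makes $M_i^*$ symmetric without changing its value for $x<_0y$. The tree built in (1) now gives width at most $2s$, with each vertex taking the class of its letter. The term $\beta$ gives width one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Take $F$ from Proposition~\ref{prop:boxes}, and set $\Delta=d+2$. Then $\Phi_F$ is symmetric, and the load is at most $2\Delta$. For any subset of $F$ and either host tree, give each item the color of its fork from Lemma~\ref{lem:color}. Suppose that items with forks $e,e'$ conflict through ends $z\preceq z'$. Their spans intersect, so $\ell(e')\le\ell(z)$ and $z\in Z_e\cap Z_{e'}$. Their colors therefore differ, and $F$ is $(2\Delta^2+18)$-colorable.

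By Lemma~\ref{lem:sum}(2), the adjacency function of $G$ is a sum of at most $(2\Delta^2+19)^{2\Delta}$ nonnegative integer functions. These must take values in $\{0,1\}$, so they partition the edges. Each piece has width at most $4\Delta$, and hence clique-width at most $8\Delta$.
\end{proof}

We recall the definition of merge-width \cite{dt,bg}, with the indices reversed. A \emph{merge sequence} is a partition sequence together with sets $R_0\supseteq\dots\supseteq R_m$ of vertex pairs. For any parts $p,q\in\mathcal P_t$, possibly equal, the pairs between them outside $R_t$ must be all edges or all nonedges. We have $\mathrm{mw}_r(G)\le d$ if there is such a sequence in which, for all $t\ge1$, each ball of radius $r$ in $(V,R_{t-1})$ meets at most $d$ parts of $\mathcal P_t$. We may take $R_m=\emptyset$.

\begin{theorem}[Bonamy and Geniet \cite{bg}]\label{thm:chi}
A graph $H$ with $\mathrm{mw}_2(H)\le k$ and clique number at most $h$ has chromatic number at most $(h+1)!\,k^{2h-2}$.
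\end{theorem}

Fix a merge sequence witnessing $\mathrm{mw}_{13}(G)\le d$. Let $\Gamma_0$ be the complete graph on $V$, and let $\Gamma_t=(V,R_{t-1})$ for $t\ge1$. These graphs decrease with $t$, and each ball of radius $13$ in $\Gamma_t$ meets at most $d$ parts of $\mathcal P_t$. A box $(p,q)$ at level $t$ is \emph{resolved} if all $x\in p$ and $y\in q$ are equal or adjacent in $\Gamma_t$.

\begin{lemma}\label{lem:resolved}
A set of resolved boxes has load at most $2d$ and is $2^{O(d^6)}$-colorable.
\end{lemma}
\begin{proof}
In the definition of the row load, each node $q^t$ meets the ball of radius one in $\Gamma_t$ around any fixed vertex of $a$. This bounds the row load by $d$, and the column load is symmetric.

Take a subset of the boxes and a host tree $W$, and let $H$ be the conflict graph. Every node of $W$ is an ancestor of a resolved box, since the root and the diagonal leaves are resolved too. For an item with box $(p,q)$ at level $t$, choose an \emph{anchor} in $p$. In $\Gamma_t$:
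\begin{enumerate}[(a)]
\item every vertex of $p\cup q$ is within distance two of the anchor; and
\item each coordinate of each end contains a vertex within distance three of the anchor.
\end{enumerate}
Statement (a) holds because the box is resolved. For (b), one coordinate of the end is $p$ or $q$, and a resolved box below the end joins it to the other coordinate.

Suppose that two items of level at least $t$ conflict through ends $z\preceq z'$. Apply (a) to a coordinate of $z$, and (b) to the corresponding coordinate of $z'$, which it contains. This shows that their anchors are within distance five in $\Gamma_t$.

The spans of the items of a clique have a common point $t$. Each of their forks is $e(z,z')$ for two level-$t$ ancestors of ends. The coordinates of all these nodes meet one ball of radius eight in $\Gamma_t$. The forks are distinct, so the clique has at most $d^4$ items.

We next construct a merge sequence of $H$. The \emph{$t$-type} of an item of level at least $t$ consists of the set of level-$t$ ancestors of its ends, together with its fork $e$ if $\ell(e)\le t$. In the partition $\mathcal Q_t$, items of level at most $t$ are singletons, and the other items are grouped by $t$-type. This is a partition sequence: all forks have positive level, and the $(t+1)$-type determines the $t$-type. Let $S_t$ consist of the conflicts between items of level greater than $t$.

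Pairs of such items outside $S_t$ are nonedges of $H$. Now take an item $i$ of level at most $t$, and an item $j$ of level greater than $t$. They conflict exactly when their forks differ, the level of the fork of $j$ is at most the level of $i$, and an end of $i$ is an ancestor of an end of $j$. This depends only on $i$ and the $t$-type of $j$. Thus $(\mathcal Q_t,S_t)$ is a merge sequence.

An item of level less than $t$ is isolated in $S_{t-1}$. For any other item, the items within distance two in $S_{t-1}$ have anchors within distance ten of its anchor in $\Gamma_t$. By (b), the level-$t$ ancestors of their ends have both coordinates meeting one ball of radius $13$. There are at most $d^2$ such nodes, and any recorded fork is determined by two of them. So at most $2^{d^2}(d^4+1)$ different $t$-types occur. An item of level exactly $t$ is determined by its $t$-type, so each type accounts for at most two parts of $\mathcal Q_t$. Hence $\mathrm{mw}_2(H)\le2^{d^2+1}(d^4+1)$, and Theorem~\ref{thm:chi} finishes the proof.
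\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Give a box $(p,q)$ at level $t$ the value one if some edge between $p$ and $q$ lies outside $R_t$, and zero otherwise. Let $F$ consist of the boxes whose value differs from that of their parent, together with the root if its value is one.

Every box of $F$ is resolved. Indeed, if a pair of distinct vertices in a box at level $t\ge1$ lies outside $R_{t-1}$, then the box and its parent both have the adjacency of that pair as their value. Moreover, $\Phi_F$ is symmetric. Since $R_m=\emptyset$, distinct vertices $x$ and $y$ are adjacent exactly when $\Phi_F(x,y)$ is odd.

Apply Lemmas~\ref{lem:resolved} and~\ref{lem:sum}(2) with $s=2d$, and reduce modulo two. This writes $G$ as the symmetric difference of $2^{O(d^7)}$ graphs of width at most $4d$, and hence of clique-width at most $8d$.
\end{proof}

\end{document}
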